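\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{satz}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\pf}[1][Proof.]{\noindent{\it #1} }
\newcommand{\epf}{\hfill$\blacksquare$\medskip}

\begin{document}

\begin{center}
{\Large\bf Blaschke--Santal\'o Inequalities for\\[1mm] Monotone Minkowski Valuations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
{\footnotesize\noindent{\bf Abstract.}
There is an absolute constant $c>0$ with the following property. If $\Phi$ is a non-trivial monotone Minkowski valuation on $\R^n$ of degree $2\le i\le cn$ which is compatible with rigid motions, then among convex bodies $K$ of given volume, the polar of $\Phi K$ has maximal volume precisely for Euclidean balls. This extends a theorem of Hofst\"atter and Schuster from Minkowski endomorphisms to higher degrees, where earlier results required $\Phi$ to be even with a non-negative Crofton measure. It follows from an inequality of Busemann--Petty type with an entropy remainder. The proof combines anisotropic Gauss curvature flows with entropy estimates for spherical means.}
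\end{quote}

\section{Introduction}

Two classical theorems bound the volume of a polar body in terms of the volume $|K|$ of a convex body $K\subseteq\R^n$. The \emph{Blaschke--Santal\'o inequality} does so for the polar of $K$ itself, and the \emph{Petty projection inequality} \cite{Petty} for the polar of its projection body. Confirming a conjecture of Lutwak, Milman and Yehudayoff \cite{MY} connected the two by the inequalities
\begin{equation}\label{MY}
\left(\int_{\Gr_{i,n}}\left(\frac{|K|W|}{|B^i|}\right)^{-n}dW\right)^{-1/n}\ \ge\ \left(\frac{|K|}{|B^n|}\right)^{i/n},\qquad 1\le i\le n-1.
\end{equation}
Here $B^n$ is the Euclidean unit ball and $K|W$ is the orthogonal projection of $K$ onto the $i$-dimensional subspace $W$.

Each of these affine inequalities sharpens the classical inequality between volume and the intrinsic volume $V_i$. Such improvements also arise from operators which commute only with rotations, for instance Lutwak's projection bodies of order $i$ \cite{Lutwak}. The search for a common explanation goes back to a question of Lutwak (see \cite{HS}), and its natural setting is the following class of maps on the space $\K^n$ of convex bodies.

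\medskip
\noindent{\bf Definition} \emph{By a \emph{Minkowski valuation of degree $i$} we mean a continuous, translation invariant and $i$-homogeneous map $\Phi:\K^n\to\K^n$ which commutes with $\SO(n)$ and satisfies $\Phi(K\cup L)+\Phi(K\cap L)=\Phi K+\Phi L$ whenever $K\cup L$ is convex. It is \emph{monotone} if it preserves inclusions and \emph{trivial} if its only value is $\{o\}$.}
\medskip

For $i=1$, these maps are the Minkowski endomorphisms, and the monotone case is completely understood. We write $\Phi^\circ K$ for the polar body of $\Phi K$.

\medskip
\noindent{\bf Theorem} (Hofst\"atter and Schuster \cite{HS})
\emph{For every non-trivial monotone Minkowski valuation $\Phi$ of degree $1$, Euclidean balls maximize $|K||\Phi^\circ K|$ among convex bodies with non-empty interior.}
\medskip

In higher degrees, analogous inequalities were obtained for valuations generated by zonoids, by Haberl and Schuster \cite{HaS} for $i=n-1$ and by Berg and Schuster \cite{BS} for all $i$. The most general result so far is due to Hofst\"atter, Kniefacz and Schuster \cite{HKS}. It covers the even valuations with a non-negative Crofton measure, that is, those for which the support function $h(\Phi K,u)$ is a positive mixture of the numbers $|K|W|$. For these, Jensen's inequality reduces the problem to (\ref{MY}).

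A recent classification shows how restrictive this hypothesis is. Fix $\bar e\in\Sp^{n-1}$. If $L$ is a convex body of revolution with axis $\R\bar e$, let $L_u$ be its image under a rotation taking $\bar e$ to $u$. Put $D=B^n\cap\bar e^\perp$.

\medskip
\noindent{\bf Theorem} (Brauner and Ortega-Moreno \cite[Corollary II]{BO})
\emph{Let $1\le i\le n-1$. A map $\Phi$ is a monotone Minkowski valuation of degree $i$ if and only if it is given by the mixed volumes
\begin{equation}\label{class}
h(\Phi K,u)=V(K[i],D_u[n-i-1],L_u),\qquad u\in\Sp^{n-1},
\end{equation}
for a convex body of revolution $L$, which is unique up to translations along its axis.}
\medskip

Non-negative Crofton measures correspond to those $L$ whose $(i+1)$-dimensional sections through the axis are zonoids. For $i\ge2$, this excludes all double cones, which are the building blocks of bodies of revolution (see Section 3). Our main result shows that in a range of degrees proportional to the dimension, monotonicity is the only hypothesis needed.

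\begin{satz}\label{thm1}
There exists an absolute constant $c>0$ such that the following holds whenever $2\le i\le cn$. If $\Phi$ is a non-trivial monotone Minkowski valuation of degree $i$ and $K\in\K^n$ has non-empty interior, then
\[
|K|^i\,|\Phi^\circ K|\le|B^n|^i\,|\Phi^\circ B^n|
\]
with equality if and only if $K$ is a Euclidean ball.
\end{satz}

No symmetry of $K$ or $\Phi$ is assumed. If $\Phi B^n=B^n$, then $h(\Phi K,\cdot)$ has mean $V_i(K)/V_i(B^n)$ by Hadwiger's theorem. Hence Jensen's inequality and Theorem \ref{thm1} give
\[
\left(\frac{V_i(K)}{V_i(B^n)}\right)^{-n}\le\frac{|\Phi^\circ K|}{|B^n|}\le\left(\frac{|K|}{|B^n|}\right)^{-i},
\]
so every such $\Phi$ strengthens the isoperimetric inequality for $V_i$.

Petty derived his inequality from the Busemann--Petty centroid inequality. In the same way, we deduce Theorem \ref{thm1} from a statement which is linear in $\Phi$. Let $\sigma$ be the uniform probability measure on $\Sp^{n-1}$.

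\begin{satz}\label{thm2}
Let $2\le i\le cn$ and let $\Phi$ be a monotone Minkowski valuation of degree $i$ with $\Phi B^n=B^n$. For every $K\in\K^n$ and every positive $\rho\in C(\Sp^{n-1})$ with $\int\rho\,d\sigma=1$,
\[
\int_{\Sp^{n-1}}h(\Phi K,\cdot)\,\rho^{1+\frac1n}\,d\sigma\ \ge\ \left(1+\frac{i}{400\,n^2}\int_{\Sp^{n-1}}\rho\log\rho\,d\sigma\right)\left(\frac{|K|}{|B^n|}\right)^{i/n}.
\]
\end{satz}

The proof starts from $L=D$, where (\ref{MY}) applies, and raises cones over the two faces of the disk in small steps. Each step adds a positive curvature integral to the valuation. This integral alone satisfies no isoperimetric inequality. However, if it is small, then the whole valuation decreases quickly along a suitable Gauss curvature flow. This yields a comparison principle for isoperimetric constants (Proposition \ref{compare}), which reduces the problem to inequalities for spherical means of $\rho$.

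The use of curvature flows in this area goes back at least to Andrews' proof of the affine isoperimetric inequality \cite{And96}. The heat flow method behind our entropy estimates is due to Carlen, Lieb and Loss \cite{CLL} and was extended to $\SO(n)$ in \cite{BCLM}.

We do not settle the degrees $cn<i\le n-1$. The constant $c$ produced by the proof is small, and we have not computed it.

\section{Background material}

Here we collect what we need about smooth convex bodies, curvature flows, spherical means and entropy. Our reference for convex geometry is \cite{Sch}. From now on $2\le i\le n/20$. The letter $C$ stands for absolute constants, and a subscript indicates dependence on a parameter. None of these constants depends on $n$ or $i$. Invariant measures on compact homogeneous spaces have total mass one, and $\V(K)=|K|/|B^n|$.

We call $K$ \emph{smooth} if it is of class $C^\infty_+$. Then $A(v)$ denotes the Hessian of $h(K,\cdot)$ at $v\in\Sp^{n-1}$, regarded as a positive definite form on $v^\perp$, and $f=\det A$. The normalized $i$th elementary symmetric function $s_i$ of $A$ is the density of the area measure $S_i(K,\cdot)$. The inequalities of Maclaurin and H\"older and the affine isoperimetric inequality give
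\begin{equation}\label{basic}
s_i\ge f^{\frac{i}{n-1}}\qquad\text{and}\qquad\int f^q\,d\sigma\le\V(K)^{\frac{q(n-1)}{n}}\quad\text{for }0<q\le\tfrac{n}{n+1}.
\end{equation}
The Furstenberg--Tzkoni formula \cite{FT} states that
\begin{equation}\label{FT}
\int\det\big(A(v)|_F\big)^{-\frac{n-1}{2}}\,dF=f(v)^{-\frac{i-1}{2}},
\end{equation}
where $F$ ranges over the $(i-1)$-dimensional subspaces of $v^\perp$.

The next result is due to Tso \cite{Tso} and Chow \cite{Chow} for constant $\omega$.

\begin{theorem}\label{flow}\emph{(Andrews \cite{And00})}
Let $q>0$, let $\omega\in C^\infty(\Sp^{n-1})$ be positive and let $K_0$ be smooth. Then the equation $\partial_s h(K_s,\cdot)=-\omega f^{-q}$ has a solution by smooth bodies which shrink to a point in finite time.
\end{theorem}

Along any flow $\partial_sh=-\phi$, we have $\partial_s\V=-n\int\phi f\,d\sigma$. We also need a formula which exchanges balls and disks in mixed area measures.

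\begin{theorem}\label{BHO}\emph{(\cite[Corollary 3.11]{BHO}; see also \cite[Lemma 3.2]{BOS})}
Let $j=n-i-1$ and $\phi\in C[-1,1]$, and put
$\phi^*(t)=(1-t^2)^{j/2}\phi(t)+jt\int_0^t\phi(x)(1-x^2)^{j/2-1}dx$. Then for all $K\in\K^n$ and $u\in\Sp^{n-1}$,
\[
\int\phi(u\cdot v)\,dS_i(K,v)=\int\phi^*(u\cdot v)\,dS(K[i],D_u[j],v).
\]
\end{theorem}

We turn to spherical means. The distribution of a coordinate on $\Sp^{m-1}$ is $d\sigma_m=c_m(1-t^2)^{(m-3)/2}dt$, where $c_m$ is of order $\sqrt m$. It satisfies
\[
\int t^2\,d\sigma_m=\frac1m,\qquad\int t^4\,d\sigma_m\le\frac3{m^2},\qquad\int_0^1t\,d\sigma_m\ge\frac1{\sqrt{2\pi m}}.
\]
For a non-negative measure $k$ on $[-1,1]$, we write $|k|$ for its mass and $\hat k=k/|k|$. For a signed measure, $\|k\|_*$ is the integral of $1+it^2$ against its total variation. Let $T_t\phi(v)$ be the mean of $\phi$ over $\{u\in\Sp^{n-1}:u\cdot v=t\}$, and let $T_k=\int T_t\,dk(t)$. These operators are selfadjoint and preserve smoothness.

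For $|x|<1$, let $P_x\phi(v)$ be the value at $xv$ of the harmonic extension of $\phi$, and let $P_1$ be the identity. Then $P_xP_y=P_{xy}$, and $P_x=T_{\pi_x}$ with
\begin{equation}\label{poisson}
d\pi_x(t)=\frac{1-x^2}{(1-2xt+x^2)^{n/2}}\,d\sigma_n(t),\qquad\int t^2\,d\pi_x=x^2+\frac{1-x^2}{n}.
\end{equation}
For $0<x<1$, let $\tau_x$ be the probability measure on $[x,1]$ which is proportional to $t\,d\sigma_n(t)$. Its second moment is $x^2+2(1-x^2)/(n+1)$, so $\|\tau_x\|_*\le2+ix^2$. Mixtures are denoted by $\pi_\lambda=\int\pi_x\,d\lambda(x)$ and $\tau_\lambda=\int\tau_x\,d\lambda(x)$.

The \emph{entropy} of a density $\varrho$ on a probability space is $H(\varrho)=\int\varrho\log\varrho\ge0$. It is convex, and for positive $\phi$ we have Gibbs' inequality
\begin{equation}\label{gibbs}
\int\varrho\log\phi\le H(\varrho)+\log\int\phi.
\end{equation}
Until the proof of Theorem \ref{thm1}, we fix a smooth positive probability density $\rho$ on $\Sp^{n-1}$ and set
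\[
g=\rho^{1+\frac1n},\qquad\tilde\rho=\rho^{1-\frac1n},\qquad H=H(\rho).
\]
An \emph{averaging operator} is an operator, from functions on $\Sp^{n-1}$ to functions on some probability space, which is given by a probability kernel and preserves integrals.

\begin{lem}\label{avg}
If $M$ is an averaging operator and $0<r<1$, then
\begin{enumerate}
\item[(i)] $\displaystyle\log\frac{M\tilde\rho}{M\rho}\ge-\frac{M(\rho\log\rho)}{n\,M\rho}$, and hence $\displaystyle\int M\rho\,\log\frac{M\tilde\rho}{M\rho}\ge-\frac Hn$;
\item[(ii)] $\displaystyle\log\|Mg\|_{L^r}\ge\frac Hn-\Big(\frac1r-1\Big)H(M\rho)$.
\end{enumerate}
\end{lem}

\pf Jensen's inequality gives $\log(M\rho^{1+s}/M\rho)\ge s\,M(\rho\log\rho)/M\rho$ for every real $s$. The case $s=-1/n$ is (i). For (ii), take $s=1/n$ and apply (\ref{gibbs}) with $\varrho=M\rho$ and $\phi=(Mg)^r$. \epf

The following lemma is proved by the method of \cite{CLL,BCLM}.

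\begin{lem}\label{contract}
Let $m\ge3$, let $\varrho$ be a smooth positive probability density on $\Sp^{m-1}$ and let $e\in\Sp^{m-1}$. For a subspace $U$ of dimension $j<m$, put $\varrho_U(X)=\int_{\SO(U^\perp)}\varrho(XYe)\,dY$ for $X\in\SO(m)$. Then
\[
H(\varrho_U)\le\Big(\|e|U\|^2+\frac{j}{m-1}\Big)H(\varrho).
\]
\end{lem}

\pf Give $\mathfrak{so}(m)=\Lambda^2\R^m$ its standard inner product. Entropy is the integral of the Fisher information $I(\phi)=\int\|\nabla\phi\|^2/\phi$ along the heat flow on $\SO(m)$. This flow commutes with right translations, so it suffices to prove the inequality with $I$ in place of $H$.

The gradient of $\phi(X)=\varrho(Xe)$, in the left invariant frame, is $\xi\wedge e$ with $\xi=X^{-1}\nabla\varrho(Xe)$. Given $Xe$, the direction of $\xi$ is uniformly distributed in $e^\perp$. The component $(\xi|U^\perp)\wedge(e|U^\perp)$ in $\mathfrak{so}(U^\perp)$ therefore has mean square $\frac{m-1-j}{m-1}\|e|U^\perp\|^2\|\xi\|^2$. The gradient of $\varrho_U$ has no component in $\mathfrak{so}(U^\perp)$. Thus the Cauchy--Schwarz inequality gives $I(\varrho_U)\le\big(1-\frac{m-1-j}{m-1}\|e|U^\perp\|^2\big)I(\phi)$. \epf

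Taking a line for $U$, we obtain on $\Sp^{m-1}$ that
\begin{equation}\label{latitude}
H(T_t\varrho)\le\Big(t^2+\frac1{m-1}\Big)H(\varrho).
\end{equation}
By Jensen's inequality, this also holds for $m=2$. Next, let $R\rho(W)$ be the mean of $\rho$ over the unit sphere of $W\in\Gr_{i,n}$. Taking $U\perp e$ of dimension $n-i$, we obtain
\begin{equation}\label{slack}
S:=H-H(R\rho)\qquad\text{satisfies}\qquad\frac{i}{2n}H\le\frac{i-1}{n-1}H\le S\le H.
\end{equation}

\section{Minkowski valuations, curvature flows, and entropy}

We first describe the valuations generated by double cones. Then we prove the comparison principle and the entropy estimates needed to apply it.

For a body of revolution $L$, we normalize (\ref{class}) by
\[
\varphi_L(K,u)=\frac{V(K[i],D_u[n-i-1],L_u)}{V(B^n[i],D_u[n-i])},\qquad m(L)=\varphi_L(B^n,u).
\]
The disk $D_u$ is a Minkowski average of segments orthogonal to $u$. Hence the projection formula for mixed volumes gives
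\begin{equation}\label{kubota}
\varphi_L(K,u)=\int_{E\ni u}\frac{V^E(K|E\,[i],L_u|E)}{V^E(B^n|E\,[i],D_u|E)}\,dE,\qquad\varphi_D(K,u)=\int_{W\ni u}\frac{|K|W|}{|B^i|}\,dW,
\end{equation}
where $E\in\Gr_{i+1,n}$, $W\in\Gr_{i,n}$, and $V^E$ is the mixed volume in $E$.

Let $\mu_L$ be the image under $v\mapsto u\cdot v$ of the first area measure of $L_u|E$ in $E$, multiplied by the constant which makes $|\mu_D|=1$. Then $|\mu_L|=m(L)$ and $\int t\,d\mu_L=0$. Moreover, $\mu_L$ is Minkowski linear and weakly continuous in $L$, and it is locally determined by $h(L,\cdot)$.

\medskip
\noindent{\bf Examples:}
\begin{enumerate}
\item[(a)] The support function of $D$ is $\sqrt{1-t^2}$, where $t=\bar e\cdot v$. In $E$, it has $i-1$ radii of curvature equal to $(1-t^2)^{-1/2}$ and one equal to zero. Since $i\ge2$, there is no mass at the poles, and $\mu_D=\sigma_i$.

\item[(b)] For $a,b\in(0,1]$, the \emph{double cone} $C_{a,b}$ has support function
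\[
\max\Big\{\sqrt{1-t^2},\ \tfrac{\sqrt{1-a^2}}{a}\,t,\ -\tfrac{\sqrt{1-b^2}}{b}\,t\Big\}.
\]
Thus $C_{1,1}=D$ and $C_{a,b}+D=C_{a,1}+C_{1,b}$. The measure of $C_{a,1}$ equals $\sigma_i$ below $a$, vanishes above $a$, and is centered. Consequently,
\begin{equation}\label{mucone}
\mu_{C_{a,b}}=\sigma_i|_{(-b,a)}+\alpha(a)\delta_a+\alpha(b)\delta_{-b},
\end{equation}
where $\alpha(x)=\frac1x\int_x^1t\,d\sigma_i=\frac{1-x^2}{(i-1)x}\frac{d\sigma_i}{dx}$. Note that
\begin{equation}\label{alpha}
\alpha(x)\ge\sigma_i([x,1])\qquad\text{and}\qquad x^2\alpha(x)\le\int_x^1t^2\,d\sigma_i.
\end{equation}

\item[(c)] Suppose that $L_u|E$ is the Minkowski average of a segment over the rotations of $E$ about $u$. By (\ref{kubota}), $\varphi_L(K,u)$ is then a multiple of the mean of $|K|W|$ over one orbit of the stabilizer of $u$, and every orbit occurs. So non-negative Crofton measures correspond to zonoids $L_u|E$. A double cone other than $D$ is not of this kind, because it has edges in uncountably many directions.
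\end{enumerate}

\begin{lem}\label{cones}
\begin{enumerate}
\item[(i)] Up to a translation along the axis, every body of revolution is a limit of positive Minkowski combinations of double cones.
\item[(ii)] For smooth $K$, we have $\varphi_{C_{a,b}}(K,\cdot)=\varphi_D(K,\cdot)+T_{k_{a,b}}s_i$, where
\[
k_{a,b}=\int_a^1\frac{\alpha(x)}{x}\,\tau_x\,dx+\int_b^1\frac{\alpha(x)}{x}\,\check\tau_x\,dx
\]
and $\check\tau_x$ is the mirror image of $\tau_x$.
\end{enumerate}
\end{lem}

\pf (i) We may assume that the meridian section is a polygon with no edge parallel to the axis. Its length measure induces a centered measure with finite support in $[-1,1]\setminus\{0\}$. This is a sum of centered two-point measures, which correspond to dilates of double cones. Minkowski's uniqueness theorem in the plane gives the claim.

(ii) For $a<a'<1$, the support functions of $C_{a,1}$ and $C_{a',1}$ differ by
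\[
\phi^*(t)=\int_a^{a'}\frac{t\,\mathbf 1_{\{x<t\}}\,dx}{x^2\sqrt{1-x^2}},\qquad\text{where}\qquad\phi(t)=\int_a^{a'}\frac{t\,\mathbf 1_{\{x<t\}}\,dx}{x^2(1-x^2)^{(n-i)/2}},
\]
in the notation of Theorem \ref{BHO}. So the two valuations differ by $\int_a^{a'}q(x)\,T_{\tau_x}s_i\,dx$, with a function $q$ that does not depend on $a$, $a'$ or $K$. By (\ref{mucone}), $m(C_{a,1})=1+\int_a^1(t/a-1)\,d\sigma_i$. Taking $K=B^n$ and differentiating, we find $q(x)=\alpha(x)/x$. Now let $a'\to1$, and argue in the same way for $b$. \epf

If $L$ is an \emph{average of double cones} with respect to a probability measure, we write $k_L$ for the corresponding average of the $k_{a,b}$. Then $m(L)=1+|k_L|$, and $\|\hat\mu_L\|_*\le2$ by (\ref{alpha}).

Theorem \ref{thm2} is a lower bound for the \emph{excess}
\[
\ex(L)=\inf_K\frac{\psi_L(K)}{\V(K)^{i/n}}-m(L),\qquad\text{where}\quad\psi_L(K)=\int\varphi_L(K,u)\,g(u)\,d\sigma(u).
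\]
By continuity, the infimum may be taken over smooth bodies. We need the first variation of $\psi_L$.

\begin{lem}\label{variation}
For each body of revolution $L$, there is a rotation invariant measure $\Theta$ on the triples $(u,v,F)$, where $u,v\in\Sp^{n-1}$ and $F\subseteq v^\perp$ has dimension $i-1$, such that
\begin{enumerate}
\item[(i)] the image of $\Theta$ under $u\cdot v$ is $\mu_L$;
\item[(ii)] along every flow $\partial_sh=-\phi$ of smooth bodies,
\[
-\partial_s\psi_L=i\int g(u)\,\phi(v)\det\big(A(v)|_F\big)\,d\Theta;
\]
\item[(iii)] if $t$ is an atom of $\mu_L$, then $F\perp u$ almost everywhere on $\{u\cdot v=t\}$.
\end{enumerate}
\end{lem}

\pf First let $L$ be smooth, and differentiate (\ref{kubota}). By the symmetry of mixed volumes, we obtain the integral of $\phi(v)$ against the mixed discriminant, on $E\cap v^\perp$, of $i-1$ copies of $A(v)$ and the Hessian of $h(L_u,\cdot)$. This Hessian has an eigenvalue $r_1\ge0$ in the direction of $u-tv$, where $t=u\cdot v$, and an eigenvalue $r_2\ge0$ on $E\cap\{u,v\}^\perp$.

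Write the second part as a uniform mixture of forms $\xi\otimes\xi$. For a unit vector $\xi$, the mixed discriminant with $\xi\otimes\xi$ equals $\frac1i\det(A(v)|_F)$ with $F=E\cap\{v,\xi\}^\perp$. This gives (i) and (ii), with $\Theta=\Theta_1+\Theta_2$ corresponding to $r_1$ and $r_2$. The measure $\Theta_1$ is carried by the closed set $\{F\perp u\}$. The image of $\Theta_2$ is $\sqrt{1-t^2}\,r_2\,\sigma_i$. Here $\sqrt{1-t^2}\,r_2$ is the distance of a boundary point of $L$ from the axis, so it is at most the diameter of $L$.

For general $L$, approximate by smooth bodies of revolution and take weak limits of $\Theta_1$ and $\Theta_2$ along a subsequence. The left side of (ii) is a combination of mixed volumes and therefore converges. The image of the limit of $\Theta_2$ has no atoms, which gives (iii). \epf

For $m(L)>0$, let $M_L\phi(v,F)$ be the conditional expectation of $\phi(u)$ given $(v,F)$ under $\Theta/m(L)$. By invariance, $(v,F)$ is uniformly distributed, $M_L$ is an averaging operator, and the mean of $M_L\phi$ over $F$ is $T_{\hat\mu_L}\phi$. Put $r=\frac{n-1}{n+1}$. This exponent is conjugate to $-\frac{n-1}2$, and $g^r=\tilde\rho$.

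The disk and sufficiently long cones can be treated directly. Part (i) below is a quantitative form of the argument in \cite{HKS}.

\begin{prop}\label{ends}
\begin{enumerate}
\item[(i)] $\ex(D)\ge S/n$.
\item[(ii)] If $L$ is a double cone with $m(L)\ge4$, then $\ex(L)\ge m(L)H/(4n)$.
\end{enumerate}
\end{prop}

\pf (i) By (\ref{kubota}), the reverse H\"older inequality and (\ref{MY}), we have $\psi_D\ge\|Rg\|_{L^{n/(n+1)}}\V^{i/n}$. By Lemma \ref{avg} (ii), this norm is at least $e^{S/n}$.

(ii) Run the flow of Theorem \ref{flow} with speed $f^{-(i-1)/(n-1)}$. Lemma \ref{variation}, the reverse H\"older inequality, (\ref{FT}) and (\ref{basic}) give
\[
-\partial_s\psi_L\ge i\,m(L)\|M_Lg\|_{L^r},\qquad-\partial_s\V^{i/n}=i\,\V^{-\frac{n-i}{n}}\int f^{\frac{n-i}{n-1}}\,d\sigma\le i.
\]
Integrating up to the extinction time, we get $\psi_L\ge m(L)\|M_Lg\|_{L^r}\V^{i/n}$.

Decompose $\Theta$ into orbits and apply Lemma \ref{contract} to each of them, with $U=\R v+F$. Over an atom $t$ of $\mu_L$ we have $\|u|U\|^2=t^2$, and elsewhere $\|u|U\|^2\le1$. So (\ref{mucone}) and (\ref{alpha}) give $\int\|u|U\|^2d\Theta\le1$. By convexity of the entropy, $H(M_L\rho)\le\big(\frac14+\frac i{n-1}\big)H$. Since $2\le i\le n/20$, Lemma \ref{avg} (ii) now yields
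\[
\log\|M_Lg\|_{L^r}\ge\frac Hn-\frac2{n-1}\Big(\frac14+\frac i{n-1}\Big)H\ge\frac H{4n}.\eqno\blacksquare
\]

To pass from one body to a larger one, we use the quantity
\[
\E(k,\nu)=\int_{\Sp^{n-1}}T_k\rho\,\log T_\nu\tilde\rho\ d\sigma.
\]
It is linear in the signed measure $k$ and concave in the probability measure $\nu$. Put $\beta=\frac{i}{n-i}$ and $\gamma=\beta/r$, so that $\gamma\le2i/n$.

\begin{prop}\label{compare}
Let $L'$ and $L$ be averages of double cones with $k=k_L-k_{L'}\ge0$. Suppose that $0\le\eta\le e^{-|k|}\,\ex(L')$ and
\begin{equation}\label{hyp}
\frac{|k|}{n}H+\gamma\,\E(k,\hat\mu_L)\ge-\eta.
\end{equation}
Then $\ex(L)\ge e^{-|k|}\,\ex(L')-\eta$.
\end{prop}

\pf We may assume that $k\ne0$. Write $m=m(L)$ and
\[
\Psi=(T_{\hat\mu_L}\tilde\rho)^{1/r},\qquad J=\int T_kg\;\Psi^\beta\,d\sigma>0.
\]
Since $\rho(u)^{1/n}\Psi(v)^\beta\ge1+\frac1n\log\rho(u)+\beta\log\Psi(v)$, assumption (\ref{hyp}) gives $J\ge|k|-\eta$.

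Put $x=e^{-|k|}\,\ex(L')-\eta\ge0$, $\Lambda=m+x$ and $\Lambda'=m(L')+\ex(L')$. As $m\ge1$ and $\beta\le1$, we have $1-x\le(m/\Lambda)^\beta\le1$. Also $(1+|k|)x\le\ex(L')-\eta$. Therefore
\begin{equation}\label{Lambda}
\Lambda'+(m/\Lambda)^\beta J\ge m+\ex(L')-|k|x-\eta\ge\Lambda.
\end{equation}

Run the flow of Theorem \ref{flow} from an arbitrary smooth body with speed $\omega/f$, where $\omega=T_kg\,\Psi^\beta/J$ is a smooth positive probability density. Then $\partial_s\V=-n$. The reverse H\"older inequality, (\ref{FT}) and $(M_Lg)^r\ge M_L\tilde\rho$ show that
\[
\int M_Lg(v,F)\det\big(A(v)|_F\big)\,dF\ge\Psi(v)f(v)^{\frac{i-1}{n-1}}.
\]
Hence, by Lemma \ref{variation},
\[
-\partial_s\psi_L\ge iY,\qquad\text{where}\quad Y=m\int\Psi f^{-\frac{n-i}{n-1}}\,\omega\,d\sigma.
\]
On the other hand, Lemma \ref{cones} (ii), (\ref{basic}) and Jensen's inequality give
\[
\psi_L-\Lambda'\V^{i/n}\ge\int T_kg\;s_i\,d\sigma\ge J\int\Big(\Psi f^{-\frac{n-i}{n-1}}\Big)^{-\beta}\omega\,d\sigma\ge J\,(m/Y)^\beta.
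\]
Whenever $\psi_L<\Lambda\V^{i/n}$, this and (\ref{Lambda}) force $Y>\Lambda\V^{-(n-i)/n}$, and so $\partial_s(\psi_L-\Lambda\V^{i/n})<0$. If $\psi_L-\Lambda\V^{i/n}$ were negative initially, it would thus remain below its initial value. This is impossible, since it tends to zero at the extinction time. Hence $\ex(L)\ge x$. \epf

We need two estimates for $\E$. The first is rough, but it involves only $S$ and can therefore be offset by the excess of the disk.

\begin{lem}\label{rough}
Let $\nu$ be a probability measure with $\nu\ge\delta\sigma_i$ for some $\delta>0$. Then
\[
\E(k,\nu)\ge-C\log(2/\delta)\,\|k\|_*\|\nu\|_*\,\frac Si
\]
for every $k\ge0$, and $|\E(k,\nu)|\le C\log(2/\delta)\,\|k\|_*\|\nu\|_*\,H/i$ for every signed $k$.
\end{lem}

\pf By linearity, let $k=\delta_t$. Since $\int\tilde\rho\le1$, (\ref{gibbs}) and (\ref{latitude}) give $\E(\delta_t,\nu)\le H(T_t\rho)\le(1+it^2)H/i$. As $S\le H$, only the first claim remains.

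For $v\in W\in\Gr_{i,n}$, let $\rho_t(v,W)$ be the mean of $\rho$ over the unit vectors $u\in W$ with $u\cdot v=t$. This is a probability density on flags, with marginals $T_t\rho$ and $R\rho$. The $v$-marginal of $R\rho(W)$ is $\bar\rho=T_{\sigma_i}\rho$. Applying (\ref{latitude}) in each $W$, we get
\[
d_t:=\int\rho_t\log\frac{\rho_t}{R\rho}\le\Big(t^2+\frac1{i-1}\Big)S\le2(1+it^2)\frac Si.
\]
The mean of $R\tilde\rho$ over all $W\ni v$ is $T_{\sigma_i}\tilde\rho(v)$. So (\ref{gibbs}), used for each fixed $v$, and Lemma \ref{avg} (i) yield
\begin{equation}\label{rough1}
\E(\delta_t,\sigma_i)\ge H(T_t\rho)-d_t+\int R\rho\,\log\frac{R\tilde\rho}{R\rho}\ge-d_t-\frac Hn.
\end{equation}

Put $x=(T_t\rho/\bar\rho)^{1/2}$, $y=(T_\nu\rho/\bar\rho)^{1/2}$ and $Q=(x-1)^2+(y-1)^2$. Relative entropy is convex, decreases under taking marginals, and dominates the squared Hellinger distance. Hence
\begin{equation}\label{rough2}
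\int Q\bar\rho\le d_t+\int d_s\,d\nu(s)\le4(1+it^2)\|\nu\|_*\frac Si.
\end{equation}
Let $G=\{x\le2,\ y\ge\frac12\}$. Then
\[
x^2\le16y^2\ \text{ on }G,\qquad x^2\le16Q\ \text{ off }G,\qquad\mathbf 1_G\,x^2\log y\ge y-1-6Q.
\]
The last inequality follows from $\log y\ge(y-1)-(y-1)^2$ on $G$ and from $y-1\le Q$ off $G$. Also $\int(y-1)\bar\rho=-\frac12\int(y-1)^2\bar\rho$.

The ratio $Z=T_\nu\tilde\rho/T_{\sigma_i}\tilde\rho$ is at least $\delta$. Moreover, Lemma \ref{avg} (i) and $T_{\sigma_i}\tilde\rho\le\bar\rho^{1-1/n}$ give
\[
\log Z\ge2\Big(1-\frac1n\Big)\log y-\frac zn,\qquad\text{where}\quad z=\frac{T_\nu(\rho\log\rho)}{T_\nu\rho}-\log T_\nu\rho.
\]
Here $z\ge0$ and $\int zy^2\bar\rho\le H$. Using the first bound on $Z$ off $G$ and the second one on $G$, we obtain
\[
\E(\delta_t,\nu)-\E(\delta_t,\sigma_i)=\int x^2\bar\rho\,\log Z\ge-\Big(16\log\frac1\delta+13\Big)\int Q\bar\rho-\frac{16H}n.
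\]
Since $H/n\le2S/i$ by (\ref{slack}), the claim follows from (\ref{rough1}) and (\ref{rough2}). \epf

The second estimate uses the semigroup property of the Poisson kernels. The value $2$ of its leading constant is essential.

\begin{lem}\label{fine}
Let $0<x<1$ and $\theta>0$. Let $\lambda=\lambda_0+\lambda_1+\lambda_2$ be a sum of non-negative measures, where $\lambda_0$ is even and carried by $[-x,x]$, $\lambda_1\ne0$ is carried by $[x/(1+\theta),x]$, $\lambda_2$ is carried by $\{(1+\theta)t^2<1\}$, and $|\lambda_2|\le|\lambda_1|$. Then
\[
|\lambda|\,\E(\pi_x,\pi_{\hat\lambda})\ge-\Big(2(1+\theta)\int t^2\,d\lambda_2+\frac{4|\lambda|}{n-1}\Big)H.
\]
\end{lem}

\pf Fix $0\le s\le x$ and put $y=\sqrt{s/x}$, so that $P_s=P_yP_{xy}$. Let $N$ be the projection onto even functions and $M=NP_{xy}$. Jensen's inequality gives $\log NP_s\tilde\rho\ge NP_y\log M\tilde\rho$. By selfadjointness and Lemma \ref{avg} (i),
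\begin{equation}\label{fine1}
\E\big(\pi_x,\tfrac12(\pi_s+\pi_{-s})\big)\ge\int M\rho\,\log M\tilde\rho\ge-\frac Hn.
\end{equation}

Now let $s\ge x/(1+\theta)$ and $p=|\lambda_2|/(|\lambda_1|+|\lambda_2|)\le\frac12$. If $\lambda_2=0$, read $\hat\lambda_2$ as $\delta_0$. Put
\[
M_1=P_{xy},\qquad M_2=\int P_{t/y}\,d\hat\lambda_2(t),\qquad M=(1-p)M_1+pM_2.
\]
Lemma \ref{avg} (i) gives $\int M\rho\log M\tilde\rho\ge-H/n$, and (\ref{gibbs}) gives $\int M_2\rho\log M\tilde\rho\le H(M_2\rho)$. Using Jensen's inequality for $P_y$ as before and subtracting these two bounds, we get
\begin{equation}\label{fine2}
\E\big(\pi_x,(1-p)\pi_s+p\,\pi_{\hat\lambda_2}\big)\ge\int M_1\rho\,\log M\tilde\rho\ge-\frac{2H}n-2p\,H(M_2\rho).
\end{equation}
By (\ref{poisson}) and (\ref{latitude}), $H(M_2\rho)\le\big((1+\theta)\int t^2d\hat\lambda_2+\frac2{n-1}\big)H$.

The measure $\pi_\lambda$ is a mixture of the second arguments in (\ref{fine1}), with total weight $|\lambda_0|$, and of those in (\ref{fine2}), with total weight $|\lambda_1|+|\lambda_2|$. The claim follows by concavity. \epf

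Finally, we need to approximate by mixtures of Poisson kernels. For $B\ge1$, let $I_B=\{t:it^2\le B^2(1-t^2)\}$. We call a measure \emph{$B$-regular} if its density with respect to $\sigma_i$ takes values in $[0,B]$, is $B\sqrt i$-Lipschitz and vanishes outside $I_B$. The next lemma is proved in the Appendix.

\begin{lem}\label{approx}
For $B\ge1$ and $\varepsilon>0$, there is $c(B,\varepsilon)>0$ such that the following holds for $i\le c(B,\varepsilon)\,n$ and every $B$-regular measure $\lambda$:
\begin{enumerate}
\item[(i)] $-\varepsilon\sigma_i\le\pi_\lambda-\lambda\le\varepsilon\sigma_i$;
\item[(ii)] if $\lambda$ is carried by $[1/(9\sqrt i),1]$, then $\|\tau_\lambda-\lambda\|_*\le\varepsilon$.
\end{enumerate}
\end{lem}

\section{Proof of the main results}

We begin with Theorem \ref{thm2}, from which Theorem \ref{thm1} will follow by a suitable choice of $\rho$.

\medskip
\pf[Proof of Theorem \ref{thm2}.] By approximation, we may assume that $\rho$ is smooth. Both $\psi_L$ and $m(L)$ are continuous and Minkowski linear in $L$. In view of (\ref{class}), Lemma \ref{cones} (i) and (\ref{slack}), it therefore suffices to prove that
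\begin{equation}\label{goal}
\ex(L)\ge\frac{m(L)\,S}{200\,n}\qquad\text{for every double cone }L=C_{a,b}.
\end{equation}
By Proposition \ref{ends} (ii), we may assume that $m(L)\le4$. Replacing $\rho(u)$ by $\rho(-u)$ if necessary, we may also assume that $a\le b$.

Since $m(L)\ge\frac12+\frac1a\int_0^1t\,d\sigma_i$, we have $a\ge1/(9\sqrt i)$. For every $x\ge1/(9\sqrt i)$, there are two consequences. First, the density of $\sigma_i$ is of order $\sqrt i$ for $|t|\le1/(9\sqrt i)$, so there is an absolute constant $c_0>0$ with
\begin{equation}\label{margin}
2\int_x^1t^2\,d\sigma_i\le\frac{1-c_0}{i}.
\end{equation}
Second, by Fubini's theorem and the Cauchy--Schwarz inequality,
\begin{equation}\label{tail}
\|k_{x,1}\|_*\le\int_x^1\Big(\frac{2t}x+it^2\Big)d\sigma_i\le C\int_x^1it^2\,d\sigma_i\le C\,\sigma_i([x,1])^{1/2}.
\end{equation}

We use three small parameters. The first, $\delta$, is an absolute constant which is fixed in Step 4. Then $\theta$ is small in terms of $\delta$, and the bound $c$ on $i/n$ is small in terms of both.

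\medskip
\noindent\emph{Step 1. A chain from $D$ to $L$.}
Define $a_0$ by $\sigma_i([a_0,1])=\delta^2$. For small $\delta$, we have $1/(9\sqrt i)\le a_0\le1/(\delta\sqrt i)$. Comparison with $\sigma_2$ shows that $a_0\le\cos(\pi\delta^2)$. Put $a_{-1}=1$ and $a_l=(1+\theta)^{-l}a_0$ for $l\ge0$. Let $a_N$ and $b'$ be the smallest members of this sequence with $a_N\ge a$ and $b'\ge b$. Define
\[
L_{x,y}=\delta D+\frac{1-\delta}{\theta^2}\int_0^{\theta^2}C_{(1+s)x,(1+s)y}\,ds,
\]
where parameters larger than $1$ are replaced by $1$, and set
\[
L_l=L_{a_l,\max\{a_l,b'\}}\quad(-1\le l\le N),\qquad L_{N+j}=2^{-j}L_N+(1-2^{-j})L\quad(j\ge1).
\]
Then $L_{-1}=D$, and the bodies $L_l$ increase to $L$. The measures $k_l=k_{L_l}-k_{L_{l-1}}$ are non-negative and have sum $k_L$. By (\ref{tail}),
\begin{equation}\label{total}
\sum_{l\ge0}|k_l|\le3\qquad\text{and}\qquad\sum_{l\ge0}\|k_l\|_*\le C.
\end{equation}
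Let $\eta_l\ge0$ be the negative part of $\frac{|k_l|}nH+\gamma\,\E(k_l,\hat\mu_{L_l})$. We claim that
\begin{equation}\label{claim}
\sum_{l\ge0}\eta_l\le C\delta\log(2/\delta)\,\frac Sn.
\end{equation}

\noindent\emph{Step 2. The two ends of the chain.}
If $N\ge0$, then $\|k_0\|_*\le C\delta$ by (\ref{tail}), and $\hat\mu_{L_0}\ge\delta\sigma_i/4$.

We also have $\|k_L-k_{L_N}\|_*\le C\delta$. Indeed, the summand $\delta D$ contributes $\delta\|k_L\|_*$. If $a$ or $b$ exceeds $a_0$, rounding it to $1$ contributes at most $C\delta$, by (\ref{tail}). Any other parameter is increased by a factor of at most $1+3\theta$, which contributes at most $C_\delta\theta\le\delta$.

Thus $\|k_{N+j}\|_*\le C2^{-j}\delta$, while $\hat\mu_{L_{N+j}}\ge2^{-j}\delta\sigma_i/4$. Since $\gamma\le2i/n$, Lemma \ref{rough} shows that the terms with $l=0$ or $l>N$ satisfy the bound (\ref{claim}).

\medskip
\noindent\emph{Step 3. The middle of the chain.}
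Let $1\le l\le N$, $x=a_l$ and $\mu=\mu_{L_l}$. Let $k$ be the restriction of $k_l$ to $[0,1]$. Either $k_l=k$, or $\mu$ is even and $k_l$ is the sum of $k$ and its mirror image. In the second case $\E(k_l,\hat\mu)=2\E(k,\hat\mu)$. So it suffices to consider $k$.

By Lemma \ref{cones}, $k=\int\tau_t\,d\kappa_0(t)$ for a measure $\kappa_0$ on $[x,(1+\theta^2)(1+\theta)x]$. Its density is at most $(1-\delta)\alpha(t)/t$, with equality on the interval $I=[(1+\theta^2)x,(1+\theta)x]$. By (\ref{alpha}), $|k|\ge\delta^2\theta/4$.

By (\ref{mucone}), $\mu=\delta\sigma_i+\mu_0+\mu_1+\mu_2$, where $\mu_0=(1-\delta)\sigma_i|_{[-x,x]}$, $\mu_1$ is carried by $[x,(1+\theta^2)x]$, and $\mu_2$ is carried by $[-1,-x]$. Since $\mu$ is centered, and by (\ref{alpha}) and (\ref{margin}),
\begin{equation}\label{mu2}
|\mu_2|\le(1+\theta^2)|\mu_1|\qquad\text{and}\qquad2\int t^2\,d\mu_2\le\frac{1-c_0}i.
\end{equation}

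The explicit formula for $\alpha$ shows that the densities of $\kappa_0|_I$, $\mu_0$, $\mu_1$ and $\mu_2$ with respect to $\sigma_i$ are bounded by $C_{\theta}$. They are $C_{\theta}\sqrt i$-Lipschitz apart from a bounded number of jumps. Let $I'=\{|t|\le(1+\theta^2)a_0\}$. The part of $\mu_2$ outside $I'$ has $\|\cdot\|_*$-norm at most $C\delta$.

We discard this part and cut off near the jumps. In this way we obtain $B=B(\delta,\theta)$ and $B$-regular measures $\kappa\le\kappa_0|_I$ and $\lambda_j\le\mu_j|_{I'}$, with $\lambda_0$ even, such that
\[
\|\kappa_0-\kappa\|_*\le C_\delta\theta^2,\quad\|\mu_j-\lambda_j\|_*\le C\delta,\quad|\lambda_1|\ge(1-\delta)|\mu_1|,\quad\lambda_2\le(1-2\delta)\mu_2.
\]
For small $\theta$, we have $(1+\theta)t^2<1$ on $I'$, and $|\lambda_2|\le|\lambda_1|$ by (\ref{mu2}). So Lemma \ref{fine} applies to $\lambda=\lambda_0+\lambda_1+\lambda_2$ at every point of $I$. Integrating against $\kappa$, we get
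\begin{equation}\label{main1}
|\lambda|\,\E(\pi_\kappa,\pi_{\hat\lambda})\ge-|k|\Big(\frac{(1+\theta)(1-c_0)}i+\frac{16}{n-1}\Big)H.
\end{equation}

Put $\nu=\mu-\pi_\lambda$. If $c$ is small enough, Lemma \ref{approx} gives
\[
\|k-\pi_\kappa\|_*\le C_\delta\theta^2,\qquad\nu\ge\tfrac\delta2\,\sigma_i,\qquad\|\nu\|_*\le C\delta.
\]
In particular, $\hat\nu\ge\sigma_i/C$ and $\|\hat\nu\|_*\le C$. For small $\theta$, also $\|\pi_\kappa\|_*\le2\|k\|_*$. The two parts of Lemma \ref{rough} now yield
\begin{equation}\label{main2}
|\nu|\,\E(\pi_\kappa,\hat\nu)\ge-C\delta\|k\|_*\frac Si\qquad\text{and}\qquad|\E(k-\pi_\kappa,\hat\mu)|\le C_\delta\,\theta\,|k|\frac Hi.
\end{equation}
By concavity, $|\mu|\,\E(\pi_\kappa,\hat\mu)\ge|\lambda|\,\E(\pi_\kappa,\pi_{\hat\lambda})+|\nu|\,\E(\pi_\kappa,\hat\nu)$. Since $|\mu|\ge1$, it follows from (\ref{main1}) and (\ref{main2}) that, for small $\theta$ and $c$,
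\[
\E(k,\hat\mu)\ge-\Big(1-\frac{c_0}2\Big)|k|\frac Hi-C\delta\|k\|_*\frac Si.
\]
For small $c$, we also have $(1-\frac{c_0}2)\gamma\le i/n$. Hence $\eta_l\le C\delta\|k_l\|_*S/n$. Together with (\ref{total}) and Step 2, this proves (\ref{claim}).

\medskip
\noindent\emph{Step 4. Conclusion.}
The constant in (\ref{claim}) is absolute, so we can fix $\delta$ such that $\sum\eta_l\le S/(40n)$. Start from Proposition \ref{ends} (i) and apply Proposition \ref{compare} inductively. This gives, for every $l$,
\[
\ex(L_l)\ge\exp\Big(-\sum_{j\le l}|k_j|\Big)\frac Sn-\sum_{j\le l}\eta_j\ge\Big(e^{-3}-\frac1{40}\Big)\frac Sn\ge\frac S{50n}.
\]
The same estimate verifies the hypothesis $\eta_l\le e^{-|k_l|}\,\ex(L_{l-1})$ at each stage. Since $\psi_L\ge\psi_{L_l}$ and $m(L_l)\to m(L)\le4$, we obtain (\ref{goal}). \epf

\pf[Proof of Theorem \ref{thm1}.] As $\Phi$ is monotone and non-trivial, $\Phi B^n$ is a centered ball of positive radius, and we may assume that $\Phi B^n=B^n$. Since $K$ contains a ball, $h(\Phi K,\cdot)$ is positive. By the polar coordinate formula for volume,
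\[
\rho=\frac{|B^n|}{|\Phi^\circ K|}\,h(\Phi K,\cdot)^{-n}
\]
is a probability density. For this choice, Theorem \ref{thm2} reads
\[
\left(\frac{|B^n|}{|\Phi^\circ K|}\right)^{1/n}\ge\Big(1+\frac{i\,H(\rho)}{400\,n^2}\Big)\V(K)^{i/n},
\]
which implies the asserted inequality.

If equality holds, then $H(\rho)=0$, and so $h(\Phi K,\cdot)$ is the constant $\V(K)^{i/n}$. Its mean is $V_i(K)/V_i(B^n)$ by Hadwiger's theorem. Thus there is equality in the isoperimetric inequality between $V_i$ and volume, and $K$ is a ball. The converse follows from homogeneity and translation invariance. \epf

The restriction $i\le cn$ enters mainly through Lemma \ref{approx}. The Poisson kernels have width $1/\sqrt n$, and this must be small compared with the scale $1/\sqrt i$ of the measures $\mu_L$. We expect Theorem \ref{thm1} to hold for all $2\le i\le n-2$, but our method does not prove this.

\section{Appendix}

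It remains to verify the approximation used in Step 3.

\medskip
\pf[Proof of Lemma \ref{approx}.] We denote measures and their Lebesgue densities by the same symbols. On $I_{2B}$, both $1-t^2$ and $\sigma_i(t)/\sqrt i$ lie between two positive constants which depend only on $B$, and $|\sigma_i'(t)|\le C_Bi$. So $q(x)=(1-x^2)\lambda(x)$, extended by zero, is $C_Bi$-Lipschitz on $\R$.

(i) Since $1-2xt+x^2=1-t^2+(x-t)^2$, formula (\ref{poisson}) becomes
\begin{equation}\label{student}
\pi_x(t)=\frac{c_n(1-x^2)}{(1-t^2)^{3/2}}\Big(1+\frac{(x-t)^2}{1-t^2}\Big)^{-n/2}.
\end{equation}
Hence
\[
\pi_\lambda(t)=\frac1{1-t^2}\int_\R q\big(t+z\sqrt{1-t^2}\big)\,c_n(1+z^2)^{-n/2}\,dz.
\]
Here $c_n(1+z^2)^{-n/2}$ is a probability density with second moment $1/(n-3)$. For $t\in I_{2B}$, we conclude that
\[
|\pi_\lambda(t)-\lambda(t)|\le C_B\,i/\sqrt n\le C_B\sqrt{i/n}\;\sigma_i(t).
\]

Now let $t\notin I_{2B}$, so that $\lambda(t)=0$. For $x\in I_B$, we have $x^2/t^2\le(2+4B^2)/(8+4B^2)$. Thus $(x-t)^2\ge\vartheta t^2$ for some $\vartheta=\vartheta(B)\in(0,1)$. By Bernoulli's inequality, the expression in large parentheses in (\ref{student}) is at least $(1-t^2)^{-\vartheta}$. Moreover, $(1-t^2)^i\le(1+4B^2/i)^{-i}\le\frac12$. For $i\le\vartheta n$, it follows that
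\[
\frac{\pi_\lambda(t)}{\sigma_i(t)}\le CB\sqrt{n/i}\;(1-t^2)^{(\vartheta n-i)/2}\le CB\sqrt{n/i}\;2^{-(\vartheta n/i-1)/2}.
\]
Both bounds tend to zero with $i/n$, which proves (i).

(ii) Use the variable $\zeta=-\frac i2\log(1-t^2)$, for which $1+it^2\le1+2\zeta$. On the support of $\lambda$, we have $1/9\le\sqrt i\,t\le B$. So the density of $\lambda$ in this variable, which equals $q(t)/(it)$, is $C_B$-Lipschitz and supported in $[0,C_B]$. Under $\tau_x$, the variable $\zeta$ is the sum of $\zeta(x)$ and an exponential variable with mean $i/(n-1)$. Thus $\tau_\lambda$ is the convolution of $\lambda$ with this exponential distribution, and $\|\tau_\lambda-\lambda\|_*\le C_B\,i/n$. \epf

\end{document}
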